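# The exact strength of the Minimalist Foundation with inductive and coinductive topologies, Church's thesis and choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maietti, Maschio and Rathjen proved that mTT_cind, the intensional level of the Minimalist Foundation with inductive and coinductive topologies, is consistent with Church's thesis and the axiom of choice, relative to CZF+REA. We show that this remains true with the ξ-rule, and that the bound is exact. When choice is restricted to sets, we lower the bound to ID_{<ω^ω}, which is again exact. We also determine the strength of the choice-free theories and of their classical versions. In particular, the Minimalist Foundation itself has strength φ_ω(0).

## 1. Introduction

The Minimalist Foundation [M] has an intensional level mTT and an extensional level emTT. Adding inductively generated covers gives mTT_ind and emTT_ind [MMR1]. Adding coinductive positivity relations as well gives mTT_cind and emTT_cind [MMR2]. We write mTT_pos for mTT with positivity relations but no covers.

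We consider the following additional principles.

- **CT** is ∀f:N→N ∃e ∀x ∃z (T(e,x,z) ∧ f(x) =_N U(z)).
- **AC** is ∀x:A ∃y:B R(x,y) → ∃f:(Πx:A)B ∀x:A R(x,f(x)), for all collections A, B and propositions R. Theories with AC are understood to have dependent products of collections.
- **AC_s** is the case where A and B are sets. **AC_p** is the case where A is a set and B is the collection prop_s of small propositions. These two need no new types, and none are added. R remains arbitrary.
- **ξ** stands for all congruence rules for terms, including those under binders.
- **LEM** is excluded middle for all propositions.

Write S ≤ S′ if, provably in PRA, proofs of Π⁰₂ sentences in S can be transformed into proofs of them in S′. Write S ≡ S′ if both directions hold. This implies equiconsistency.

### Previous results

- The main theorem of [MMR2] is that Con(CZF+REA) implies Con(mTT_cind+AC+CT). Its models do not validate ξ. That paper finds the exact strength of some auxiliary Martin-Löf theories, but not that of mTT_cind+AC+CT. It leaves the strengths of mTT, mTT_ind and mTT_cind open.
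- Ishihara, Maietti, Maschio and Streicher [IMMS] interpreted mTT+AC+CT in the fixed point theory ÎD₁. In the other direction, ACA is interpretable in classical emTT [CM].
- Maietti and Sabelli [MS] proved that mTT, emTT and emTT+LEM are equiconsistent. Both [MS] and [CM] list the exact strength as open, and ask whether the inductive and coinductive extensions are equiconsistent with their classical versions.
- Pédrot [P] proved that Martin-Löf type theory with ξ is consistent with CT. His system has no covers or positivity relations.

### New results

**Theorem.** Let S be mTT_ind or mTT_cind.

**(A)** S+ξ+AC+CT ≡ S+AC_p ≡ CZF+REA.

**(B)** S+ξ+AC_s+CT ≡ S ≡ S+LEM ≡ ID_{<ω^ω}. The theories emTT_ind and emTT_cind, with or without LEM, have this strength too.

**(C)** mTT_pos+ξ+AC_s+CT ≡ mTT ≡ mTT+LEM ≡ (Π⁰₁-CA)_{<ω^ω}, whose ordinal is φ_ω(0). The same holds for emTT, with or without LEM.

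**(D)** mTT+AC+CT ≡ mTT+AC_p ≡ ÎD₁, and mTT_pos+LEM ≡ ID_{<ω^ω}.

Part (A) adds ξ to the theorem of [MMR2] and proves its converse. Parts (B) and (C) settle the open problems above. Since CZF+REA proves the consistency of ID_{<ω^ω}, the bound in (B) is strictly lower than the previous one. The upper bound ÎD₁ in (D) is that of [IMMS].

The reason for ω^ω is as follows. Without AC_p, an operation on subsets can be iterated only by recursion on lists. Each recursion multiplies the length of the iteration by ω, and a term contains finitely many recursions.

Several ingredients are borrowed. Quoting only closed normal forms is Pédrot's device [P], related to Church's δ-rule. Putting neutral terms into every type is the method of Tait and Girard. Letting subsets carry no computational information comes from Kreisel–Troelstra realizability for second-order arithmetic. The universe of codes in §7.1 follows [GR, MMR1].

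## 2. Preliminaries

### 2.1 The rules

The full rules are in [M, MMR1, MMR2]. We recall their form, writing a:A for typing.

- *Sets* are generated from N₀, N₁ and small propositions by Σ, Π, + and List. We put N = List(N₁).
- *Collections* are generated by Σ from sets, propositions, prop_s, and A→prop_s for sets A.
- *Propositions* are built with ⊥, ∧, ∨, →, ∀, ∃, Id. In *small* propositions, quantifiers and Id range over sets. The elements of prop_s are the small propositions, à la Russell.
- The eliminators of N₀, N₁, Σ, + and List act towards all collections. Those of ⊥, ∨, ∃ and Id act towards propositions that do not depend on the eliminated proof.
- The computation rules are β-rules. Type formers preserve equality, and equal terms may be substituted for a variable.

As usual, we count the formation judgements of the types in a rule among its premises.

Fix a set A, sets I(x) for x:A, predicates C(x,j):A→prop_s for j:I(x), and V:A→prop_s. For a:A there are small propositions a◁V and a⋉V. In the following rules, P is an arbitrary propositional function on A.

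*Covers.*

- If r:V(a), then rf(a,r) : a◁V.
- If j:I(a) and r : ∀y(C(a,j,y)→y◁V), then tr(a,j,r) : a◁V.
- Suppose q₁(x,z):P(x) for z:V(x), and q₂(x,j,h):P(x) for j:I(x) and h:∀y(C(x,j,y)→P(y)). If m:a◁V, then ind(m,q₁,q₂):P(a). Its computation rules are those displayed in §5.1.

*Positivity.*

- If q:a⋉V, then ax₁(a,q):V(a).
- If also j:I(a), then ax₂(a,j,q) : ∃y(C(a,j,y) ∧ y⋉V).
- Suppose q₁(x,z):V(x) and q₂(x,j,z):∃y(P(y)∧C(x,j,y)), for z:P(x) and j:I(x). If m:P(a), then ax₃(a,m,q₁,q₂) : a⋉V.

### 2.2 Results that we cite

For j=0,1, the classical theory (Π^j_1-CA)_{<λ} has arithmetical comprehension, full induction, and recursion along each fixed α<λ for Π^j_1 formulas with parameters. Put R_j = (Π^j_1-CA)_{<ω^ω}.

**(K1)** R₀ has ordinal φ_ω(0), and (Π⁰₁-CA)_{<ε₀} ≡ ÎD₁ [F1, F3]. Also mTT+AC+CT ≤ ÎD₁, by the realizability interpretation of [IMMS].

**(K2)** R₁ ≡ ID_{<ω^ω} ≡ ID^i_{<ω^ω} [F2, BFPS]. Here ID^i_α extends Heyting arithmetic by predicates (P_β)_{β<α}, one family for each arithmetical form 𝔄(X,Y,β,n) strictly positive in X. The axioms say that P_β is closed under 𝔄(·,P_{<β},β,·) and is contained in every definable class so closed.

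**(K3)** IARI ≡ Δ¹₂-CA+BI ≡ CZF+REA [GR, §6; R]. Here IARI is intuitionistic second-order arithmetic with arithmetical comprehension, full induction, and two further schemes:

- *Replacement:* ∀n∈X ∃!Y φ(n,Y) → ∃Z ∀n∈X φ(n,Z_n), for all φ.
- *Inductive generation:* the accessible part of any relation on any set exists, and satisfies induction for all formulas.

**(K4)** In CZF, every class of rules with sets of premises has a least closed class. In CZF+REA, this class is a set whenever the rules form a set [AR, Theorems 5.1 and 5.7].

## 3. Lower bounds

We read second-order arithmetic in mTT, with set variables ranging over 𝒫 = N→prop_s. Arithmetical formulas are small, so λ-abstraction gives arithmetical comprehension. List elimination gives induction for all propositions, and recursion on N with values in 𝒫.

Write ≐ for extensional equality of subsets. All formulas of second-order arithmetic respect it. We use standard notations for ordinals below ε₀, and put

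Z_β = {n : ⟨β,n⟩∈Z},  Z_{<η} = {⟨β,n⟩∈Z : β<η}.

**Lemma 1.** mTT+AC_p proves Replacement for every proposition φ(n,Y) that respects ≐, with uniqueness understood up to ≐.

*Proof.* Assume ∀n∈X ∃!Y φ(n,Y). Let A be the set of triples (n,u,m) with n,m:N and u:X(n). For each triple there is p:prop_s such that

∀Y (φ(n,Y) → (p ↔ Y(m))).

Indeed, take p=Y(m) for a witness Y. By AC_p, some f:A→prop_s chooses such p. Put Z = {⟨n,m⟩ : ∃u:X(n). f(n,u,m)}. If n∈X and φ(n,Y), then Z_n≐Y. ∎

Let F(β,Z):𝒫 be a term, possibly with parameters, that respects ≐ in Z. Call Z an *η-hierarchy* if Z≐Z_{<η} and Z_β≐F(β,Z_{<β}) for all β<η.

**Lemma 2.**

(a) For each k there is a term that mTT proves to be an ω^k-hierarchy.

(b) For each α<ε₀, mTT+AC_p proves that an α-hierarchy exists.

*Proof.* (a) Define terms G_i(η,Z):𝒫 by external recursion on i:

G₀(η,Z) = Z ∪ {⟨η,n⟩ : n∈F(η,Z)},

G_{i+1}(η,Z) = ⋃_n Zⁿ, where Z⁰=Z and Z^{n+1}=G_i(η+ω^i·n, Zⁿ).

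The sequence Zⁿ is defined by recursion into 𝒫. We claim that if Z is an η-hierarchy, then G_i(η,Z) is an (η+ω^i)-hierarchy whose restriction below η is Z.

This is immediate for i=0. For i+1, induction on n shows that Zⁿ is an (η+ω^i·n)-hierarchy that restricts to all earlier ones. Every β<η+ω^{i+1} lies below some η+ω^i·n, so the union is as claimed. Take G_k(0,∅).

(b) Gentzen's proof gives transfinite induction up to α for all propositions. Hence η-hierarchies are unique up to ≐ for η≤α.

Suppose that β-hierarchies exist for all β<η. Collect them as Z^β by Lemma 1, and put

Z = {⟨β,n⟩ : β<η and n∈F(β,Z^β)}.

For γ<β<η, uniqueness gives (Z^β)_{<γ}≐Z^γ, and so (Z^β)_γ≐Z_γ. Thus Z_{<β}≐Z^β, and Z is an η-hierarchy. Transfinite induction finishes the proof. ∎

**Lemma 3.** Let 𝔄(X,n) be arithmetical and strictly positive in X, with parameters. In mTT_ind there is a term L:𝒫 that is closed under 𝔄 and contained in every 𝔄-closed propositional function. The same holds in mTT_pos+LEM.

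*Proof.* First consider a system of rules on N given by small propositions R(a,j) and C(a,j,y). When R(a,j) holds, rule j infers a from {y : C(a,j,y)}. Put I(a) = (Σj:N)R(a,j).

In mTT_ind, the subset W={a : a◁∅} is closed under the rules and contained in every closed propositional function.

In mTT_pos+LEM, the subset W={a : ¬(a⋉N)} has the same properties. Closure follows from ax₂. If Φ is closed, then classically ¬Φ satisfies the premises of ax₃, which gives W⊆Φ.

In both cases, induction shows that each element of W is the conclusion of a rule whose premises lie in W.

Now 𝔄 is built from X-free formulas and atoms X(t) by ∧, ∨, ∀, ∃ and implications with X-free antecedent. Consider codes ⟨ψ,v⟩, where ψ is one of the finitely many formulas in this construction and v assigns numbers to its variables. Infer ⟨ψ,v⟩:

- from no premises, if ψ is X-free and ψ(v) holds;
- from ⟨𝔄,t(v)⟩, if ψ is X(t);
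- from both conjuncts, or all instances, if ψ is a conjunction or is universal;
- from one disjunct, or one instance, if ψ is a disjunction or is existential;
- from {⟨χ,v⟩ : θ(v)}, if ψ is θ→χ.

Take W for these rules and put L={n : ⟨𝔄,n⟩∈W}. External induction on ψ gives ⟨ψ,v⟩∈W ↔ ψ(L,v). So L is 𝔄-closed. If Φ is 𝔄-closed, the codes ⟨ψ,v⟩ with ψ(Φ,v) are closed under the rules. Hence L⊆Φ. ∎

**Proposition 4.**

(a) R₀ ≤ mTT, and (Π⁰₁-CA)_{<ε₀} ≤ mTT+AC_p.

(b) ID^i_{<ω^ω} ≤ mTT_ind, and ID^i_{<ω^ω} ≤ mTT_pos+LEM.

(c) IARI ≤ mTT_ind+AC_p.

Moreover R₀ ≤ emTT and ID^i_{<ω^ω} ≤ emTT_ind.

*Proof.* (a) We use the negative translation with Friedman's trick. Suppose the classical theory proves D = ∃y θ(x,y), with θ atomic. This is a small proposition. Put ◇ψ = (ψ→D)→D.

Let ψ* result from replacing ⊥ by D, prefixing atoms, disjunctions and existential quantifiers by ◇, and restricting set variables to *stable* subsets, those with ∀n(◇X(n)→X(n)). Every ψ* satisfies ◇ψ*→ψ*, and ψ* is small when ψ is arithmetical. So classical logic, induction and arithmetical comprehension are preserved.

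Consider a recursion axiom ∃Y ∀β<α ∀n (n∈Y_β ↔ φ(n,β,Y_{<β})). Apply Lemma 2 to F(β,Z)={n : φ*(n,β,◇Z)}, with ◇ applied pointwise, to obtain a hierarchy H. Its sections are stable. The translation of t∈Y_{<β} at Y=◇H is equivalent to ◇(t∈H_{<β}). So ◇H witnesses the translated axiom.

We therefore obtain D*, which implies D.

(b) Let F(β,Z) be the term that Lemma 3 gives for 𝔄(·,Z,β,·). By minimality it respects ≐. Interpret (P_β) by the hierarchy of Lemma 2(a).

(c) Replacement is Lemma 1. Accessibility is strictly positive, so Lemma 3 gives inductive generation.

The choice-free arguments use only comprehension for small propositions, list elimination, and the logical rules for covers. They apply unchanged at the extensional level, with the power collection of N as 𝒫. ∎

## 4. Tame operations

Fix j∈{0,1}, and let J₀(X) be the complete Π^j_1 set relative to X. Put

J_{k+1}(X) = {⟨n,m⟩ : m∈J_kⁿ(X)},

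where the exponent denotes iteration. Let H₀ consist of arithmetical comprehension, full induction, and the totality of each J_k for j=0. Let H₁ be the same for j=1, together with bar induction in the form

(BI) ∀Y ψ(Y) → ψ(Φ), for ψ arithmetical and Φ any formula.

Call a definable, provably total, set-valued operation F(n⃗,X⃗) *tame* if there are a level k and a primitive recursive p for which the following is provable:

> If X⃗ is computable from Z with indices e⃗, then F(n⃗,X⃗) is computable from J_k(Z) with index p(e⃗,n⃗).

**Lemma 5.** Tame operations include the projections and J₀, and are closed under:

1. composition;
2. arithmetical comprehension in tame operations, whose number arguments may be quantified;
3. recursion F(0)=G, F(i+1)=G′(i,F(i)), with parameters;
4. for j=1, least fixed points of positive arithmetical operators.

The proof does not use BI. With BI, the fixed points in (4) are contained in every definable closed class.

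*Proof.* Z is uniformly computable from J_k(Z). Also J_kⁿ(Z) is computable from J_{k+1}(Z), uniformly in n. So projections are tame, and finitely many tame operations have a common level k.

A set that is Π^j_1 in sets computable from Z is uniformly Π^j_1 in Z. This handles J₀. It also handles (4), since the intersection of all closed sets is Π¹₁.

A composite of operations of level k is uniformly computable from J_k²(Z), which gives (1).

For (2), the join of an operation over its number arguments is uniformly computable from J_k(Z). A set defined from such joins with r quantifiers is uniformly computable from J_k^{r+1}(Z).

For (3), full induction shows that F is total. It also shows that F(i) and the parameters are computable from J_k^{i+1}(Z), with indices given by primitive recursion on i. So F has level k+1.

For the last assertion, apply BI to "if Y is closed, then m∈Y". ∎

**Lemma 6.** H_j ≤ R_j.

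*Proof.* In R_j, define by recursion Y₀=X, Y_{η+1}=J₀(Y_η), and

Y_{η+ω^{i+1}} = {⟨n,m⟩ : m∈Y_{η+ω^i·n}} for η a multiple of ω^{i+1}.

By external induction on i, Y_{η+ω^i}=J_i(Y_η) whenever η is a multiple of ω^i. So every J_k is total.

It remains to remove BI when j=1. A given proof mentions only J₀,…,J_k. By Lemma 5 these are tame, of some common level l. In R₁, form the countable coded ω-model M of all sets computable from some J_lⁿ(∅). It is closed under J₀,…,J_k.

Since M is closed under hyperjump, the Kleene basis theorem [S, §VII.1] makes Π¹₁ formulas absolute for M. So the definitions of J₀,…,J_k are absolute, and M satisfies their totality. Every formula relativized to M defines a set, so M satisfies full induction. If M satisfies ∀Yψ(Y), then this statement is true and applies to the set defined by Φ in M. So M satisfies BI. Finally, arithmetical sentences are absolute for M. ∎

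## 5. Realizers and candidates

The arguments of this section are intuitionistic. They can be carried out in H₁ and in CZF+REA. Apart from the construction Cov, they can also be carried out in H₀.

### 5.1 An untyped calculus

Extend the untyped λ-calculus with *constructors* of fixed arity: ⋆, nil, cons, pair, inl, inr, id, rf, tr, co, and one code constructor for each type former. Numerals n̄ are lists of ⋆'s.

The *destructors* are application, a symbol abort with no rule, and the head symbols of the rules below. Put p_i(t)=split(t,λx₀x₁.x_i).

- (λx.t)a → t[a/x]
- unit(⋆,c) → c
- split(pair(a,b),f) → f a b
- case(inl(a),f,g) → f a, and case(inr(a),f,g) → g a
- peel(id(a),f) → f a
- rec(nil,c,f) → c, and rec(cons(s,a),c,f) → f s a rec(s,c,f)
- ind(rf(a,r),f,g) → f a r
- ind(tr(a,j,r),f,g) → g a j (λyw.ind(r y w,f,g))

With the abbreviations q=co(a,m,f,g) and w=g a j m, we also have:

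- hd(q) → f a m
- nx(q,j) → p₀(w)
- ev(q,j) → p₁(p₁(w))
- tl(q,j) → co(p₀(w), p₀(p₁(w)), f, g)

Two more symbols realize CT:

- ct(M) → pair(ē, λx.run(ē,x,0̄)), **provided M is closed and normal**, where e=e_M.
- run(ē,n̄,z̄) → pair(z̄, pair(id(0̄),id(m̄))), if T(e,n,z) and m=U(z).
- run(ē,n̄,z̄) → run(ē,n̄,cons(z̄,⋆)), if not T(e,n,z).

Normality is defined by recursion on the size of a term. It is decidable and does not depend on the map M↦e_M.

For any primitive recursive choice of that map, the rules are left-linear and do not overlap. For ct this holds because its left sides are closed and have no redex as a proper subterm. So the system is orthogonal, and the finitary parallel-reduction proof of the Church–Rosser theorem applies [KOR].

Write ≈ for convertibility. It is recursively enumerable, uniformly in an index for M↦e_M. By the recursion theorem and the s-m-n theorem, we can choose this map so that

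{e_M}(n)=m if and only if M n̄ ≈ m̄.  (1)

Let WN be the set of terms with a normal form. Let Ne be the set of terms whose normal form has a free variable and is neither an abstraction nor headed by a constructor. Church–Rosser gives the following facts.

- **(F1)** Constructors are injective and pairwise disjoint modulo ≈. No term in Ne converts to a constructor term.
- **(F2)** A constructor term or abstraction is in WN exactly when its immediate subterms are.
- **(F3)** Variables are in Ne. A destructor term is in Ne if its first argument is in Ne and its other arguments are in WN.
- **(F4)** The normal form of a closed term is closed. In particular, no closed term is in Ne.

### 5.2 Candidates

Code terms by numbers. A *value* is a pair (t,X) of a term and a set of numbers. We identify t with (t,∅). Put (t,X)≈(t′,X′) when t≈t′ and X=X′.

A *candidate* is a ≈-closed class of values that contains Ne and has all its term components in WN. It is *flat* if all its set components are empty. Families of candidates are required to be invariant under ≈ in their indices.

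Write [K] for the ≈-closure of K∪Ne. Write X⊕Y for the usual join, so that ∅⊕∅=∅. Define:

- N₀ = [∅] and N₁ = [{⋆}].
- A+B = [{inl(a) : a∈A} ∪ {inr(b) : b∈B}].
- Σ(A,B) = [{(pair(a,b), X⊕Y) : (a,X)∈A, (b,Y)∈B(a,X)}].
- ∃(A,B) = {t : (t,X)∈Σ(A,B) for some X}.
- Π(A,B) = {f∈WN : f a∈B(a,X) for all (a,X)∈A}.
- Id(A,v,w) = [{id(a) : v∈A and v≈w}], where v=(a,X).
- List(A) is the class of terms having a presentation with all a_i∈A.

Here a *presentation* of t is a sequence s₀,a₁,…,a_n such that s₀ is nil or in Ne, and t≈s_n, where s_{i+1}=cons(s_i,a_{i+1}). By (F1), presentations are unique up to componentwise conversion.

We interpret ⊥ by N₀, ∨ by +, and ∀ by Π. We interpret ∧ and → by ∃ and Π with constant families. By (F2) and (F3), all these operations produce candidates. All except Σ produce flat ones. On flat arguments, ∃ and Σ coincide, and all the definitions are arithmetical in the arguments.

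Now let A, I(a), C(a,j,y) and V(a) be flat candidates that form sets, uniformly in their indices. Put

Prem(a,j,P) = Π(A, y ↦ Π(C(a,j,y),P(y))).

Let (Cov(a))_{a∈A} be the least family satisfying

Cov(a) = [{rf(a,r) : r∈V(a)} ∪ {tr(a,j,r) : j∈I(a), r∈Prem(a,j,Cov)}].

This is a positive arithmetical definition. By Lemma 5 or (K4), it defines a set and admits induction for all classes. The equation shows that Cov is a family of candidates.

Positivity needs no fixed point principle, because the realizer supplies the witnesses. Call (a,q) *good* if a∈A, q∈WN, hd(q)∈V(a), and for all j∈I(a),

nx(q,j)∈A and ev(q,j)∈C(a,j,nx(q,j)).

The *successors* of (a,q) are the pairs (nx(q,j),tl(q,j)) with j∈I(a). For a∈A, let Pos(a) consist of those q for which every pair reachable from (a,q) in finitely many steps, including zero, is good. This definition is arithmetical and invariant under ≈. Pairs in A×Ne are good and have their successors in A×Ne. So Pos(a) is a candidate.

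For a∉A, put Cov(a)=Pos(a)=Ne.

**Lemma 7.** In (c) and (d), P is a family of flat candidates over A, and f,g∈WN.

(a) If t[a/x]∈B(a,X) for all (a,X)∈A, then λx.t∈Π(A,B).

(b) If A and B are flat and w∈Σ(A,B), then p₀(w)∈A and p₁(w)∈B(p₀(w)).

(c) Suppose f a r∈P(a) and g a j h∈P(a), whenever a∈A and, respectively, r∈V(a), or j∈I(a) and h∈Prem(a,j,P). Then ind(t,f,g)∈P(a) for all t∈Cov(a).

(d) Suppose that, for a∈A and m∈P(a), we have f a m∈V(a), and

g a j m ∈ Σ(A, y ↦ Σ(P(y),C(a,j,y))) for all j∈I(a).

Then co(a,m,f,g)∈Pos(a) for all a∈A and m∈P(a).

*Proof.* (a) Taking a=x gives t∈WN, so λx.t∈WN. Now use β-conversion.

(b) If w∈Ne, both projections are in Ne. Otherwise they convert to the two components of w.

(c) Use induction on Cov. The case t∈Ne is (F3), and the case rf is the assumption on f. If t≈tr(a,j,r), the induction hypothesis and (a) give λyw.ind(r y w,f,g)∈Prem(a,j,P). Apply the assumption on g.

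(d) Consider the pairs (a,q) with a∈A and q≈co(a,m,f,g) for some m∈P(a). By (b) and the reduction rules, each is good and has its successors of the same form. Use induction on the length of a path. ∎

## 6. The uniform model

We interpret mTT_cind+ξ+AC_s+CT in H₁, and mTT_pos+ξ+AC_s+CT in H₀. Inductions on expressions and derivations are external, so each derivation yields a proof in the metatheory.

### 6.1 The interpretation

Because prop_s is à la Russell, some types are also terms. *Raw terms* are generated from variables by the term formers and by all type formers except prop_s and →prop_s. Type annotations on proof terms are ignored.

The remaining raw types are called *large*. They are prop_s, A→prop_s, and the types formed by Σ, a connective, a quantifier or Id from at least one large type. By induction on derivations, all sets, small propositions and elements are raw terms. Substitution of raw terms preserves both classes.

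The *erasure* |e| of an expression is defined as follows. Drop annotations and turn binders into λ's. Replace each introduction and elimination form by its counterpart in §5.1, using p₀ and p₁ for the projections of ∧. Replace each type former by its code constructor, applied to all its arguments. The remaining cases are:

- |ax₁(a,q)| = hd(|q|).
- |ax₂(a,j,q)| = pair(nx(|q|,|j|), pair(ev(|q|,|j|), tl(|q|,|j|))).
- |ax₃(a,m,q₁,q₂)| = co(|a|, |m|, λxz.|q₁|, λxjz.|q₂|).
- The constant for CT erases to λf.ct(f).
- The constants for choice erase to λh.pair(λx.p₀(h x), λx.p₁(h x)).

An *environment* ρ assigns values to finitely many variables. Let |e|ρ result from substituting their term components in |e|.

We now define a set σ(e)ρ for each raw term e. Along with it we put

val(e)ρ = (|e|ρ, σ(e)ρ),  ⟦e⟧ρ = [σ(e)ρ ∩ WN].

The first is the meaning of e as an element. The second, a flat candidate, is its meaning as a type. We omit ρ when it is unchanged. Put X·a = {u : ⟨a′,u⟩∈X for some a′≈a}.

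1. For a variable x, σ(x) is the set component of ρ(x).
2. If e begins with a type former, apply the corresponding operation of §5.2 to the meanings of its arguments, and remove Ne. For ◁ and ⋉, use Cov and Pos with the families ⟦I(x)⟧, ⟦C(x,j,y)⟧ and ⟦V(x)⟧.
3. For the pairs of Σ, σ(⟨a,b⟩)=σ(a)⊕σ(b).
4. For abstraction and application in Π and →prop_s,

   σ(λx^A.c) = {⟨a,u⟩ : a∈⟦A⟧, u∈σ(c)ρ[x:=a]},  σ(Ap(f,a)) = σ(f)·|a|.
5. σ(El_Σ(d,m)) is the union of the sets σ(m)ρ[x:=(a,X), y:=(b,Y)] over all a,b with |d|≈pair(a,b), where σ(d)=X⊕Y. For N₁ and +, likewise take the union of σ of the matching branch over all constructor terms convertible to |d|. Their bound variables receive empty set components.
6. For El_List(s,c,l), put f=λxyz.|l|. Given a presentation of |s|, let X₀=σ(c) if s₀=nil, and X₀=∅ otherwise. Put

   v_i = (rec(s_i,|c|,f), X_i),  X_{i+1} = σ(l)ρ[x:=s_i, y:=a_{i+1}, z:=v_i].

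   Take the union of the final sets X_n over all presentations.
7. In every other case σ(e)=∅. This includes all introduction and elimination forms for propositions.

For large types, put

- Sm = {(t,X) : t∈WN and X is a ≈-closed subset of WN∖Ne};
- ⟦prop_s⟧ = Sm;
- ⟦A→prop_s⟧ = {(f,X) : f∈WN, and (f a, X·a)∈⟦prop_s⟧ for all a∈⟦A⟧}.

Interpret the other large types by the operations of §5.2. These interpretations are definable classes and need not be sets.

**Lemma 8.**

(a) For every raw term e, the operation ρ↦σ(e)ρ is tame. Least fixed points are needed only for ◁.

(b) σ(e)ρ and ⟦B⟧ρ are invariant under ≈ in ρ, and ⟦B⟧ρ is always a candidate.

(c) Interpreting e[a/x] in ρ gives the same result as interpreting e in ρ[x:=val(a)ρ].

*Proof.* Use simultaneous induction on expressions.

For (a), the type arguments in clauses 2 and 4 are raw terms, so their candidates are flat. Their bound variables therefore range over numbers. Hence every clause is an instance of Lemma 5(1) and (2), except that clause 6 also uses (3) and Cov also uses (4).

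For (b), each clause uses term components only up to conversion. Clause 6 needs an inner induction on i. The two new classes contain Ne, by (F3) and ∅·a=∅.

For (c), erasure commutes with substitution, and every clause depends only on the interpretations of the immediate subexpressions. ∎

By (b) and (F1), all members of any one union in clause 5 or 6 are equal.

### 6.2 Soundness

Say that ρ satisfies Γ if ρ(x)∈⟦B⟧ρ for each x:B in Γ. A judgement in context Γ is *valid* if the following holds for every such ρ.

- *B is a type:* if B is a raw term, then val(B)∈Sm. If B is judged a proposition, then ⟦B⟧ is flat.
- *B=B′:* both satisfy the preceding condition, |B|≈|B′|, and ⟦B⟧=⟦B′⟧.
- *b:B:* val(b)∈⟦B⟧.
- *b=b′:B:* val(b)≈val(b′), and both lie in ⟦B⟧.

**Proposition 9.** Every derivable judgement is valid.

*Proof.* Use induction on derivations. Fresh variables belong to every candidate, so they extend ρ to any longer context. This has two consequences.

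(†) If a premise b:B under extra variables x⃗ is valid, then λx⃗.|b|∈WN. If a premise b=b′ under x⃗ is valid, then λx⃗.|b|≈λx⃗.|b′|. The first statement also holds for types that are raw terms, and the second for all types.

*Structural rules.* Variables, weakening, substitution, conversion and the equivalence rules follow from Lemma 8.

*Formation.* The code of a type that is a raw term lies in WN, by (†) and (F2). Clause 2 then puts its value in Sm. The operations for propositions produce flat candidates. The inclusions between kinds are immediate.

*The collection prop_s.* Validity of "φ is a small proposition" and of φ:prop_s both mean val(φ)∈Sm. In that case σ(φ)=⟦φ⟧∖Ne. So the two corresponding equality judgements also have the same meaning.

*Introductions and applications.* For constructors, use the definitions of the candidates. For abstractions and applications, use Lemma 7(a) and the identity

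σ(λx^A.c)·a = σ(c)ρ[x:=a] for a∈⟦A⟧.  (2)

When the codomain is a set, σ(λx^A.c) is empty, as required.

*Elimination of N₀, N₁, + and Σ.* Let d be the eliminated term and M the motive. If val(d)∈Ne, the eliminator has erasure in Ne by (†) and (F3), and has empty set component. So its value is in every candidate.

Otherwise val(d) converts to a constructor value whose components lie in the appropriate candidates. By the reduction rule and clause 5, the value of the eliminator converts to that of the branch at these components. By the premise for that branch, it lies in M(val(d)).

*Elimination of lists.* Take a presentation of |s| with entries in the element type. We show v_i∈M(s_i) by induction on i, using full induction in the metatheory. If s₀=nil, then v₀≈val(c). If s₀∈Ne, then v₀∈Ne. For the step,

v_{i+1} ≈ val(l)ρ[x:=s_i, y:=a_{i+1}, z:=v_i],

which lies in M(s_{i+1}) by the premise for l. Finally, v_n converts to the value of the eliminator.

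*Elimination of propositions.* A proof in Ne is treated as above, as are ⊥ and ∨. For ∧, use Lemma 7(b).

For ∃, suppose |d|≈pair(a,b), where (a,X)∈A and b∈B(a,X) for some X. Apply the premise for the branch at x:=(a,X) and y:=b. The target is flat and does not depend on x or y. So it contains the erasure of the branch, which does not depend on X. The eliminator converts to this term.

For Id(A,a,b), a constructor proof converts to id(|a|) and gives val(a)≈val(b). The motive therefore has the same interpretation at (a,a) and at (a,b). Apply the premise for the branch at val(a).

*Covers and positivity.* The rules rf, tr, ax₁ and ax₂ follow from the definitions of Cov and Pos. The rules ind and ax₃ follow from (†) and Lemma 7(c) and (d).

*Computation.* The term components convert by §5.1. The set components agree by (2) and clauses 5 and 6. For eliminators of propositions, both are empty.

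*Congruence, including ξ.* The term components convert by (†). Given the typing premises, each clause for σ or ⟦·⟧ consults a subexpression only in environments satisfying its context. For lists, this was shown in the induction above. In those environments the equality premises give equal interpretations.

*AC_s.* Let h realize the hypothesis. Since A and B are sets, their candidates are flat, and ∃ over B is Σ. For a∈⟦A⟧, Lemma 7(b) gives p₀(h a)∈⟦B⟧ and p₁(h a)∈⟦R⟧(a,p₀(h a)). Lemma 7(a) and invariance under conversion give the conclusion.

*CT.* We take T(e,x,z) to be Id(N,τ(e,x,z),0), with τ primitive recursive. Erasures of primitive recursive terms compute the intended functions on numerals. By (F4), every closed term in ⟦N⟧ converts to a numeral.

Let f∈⟦N→N⟧ have normal form M. If M is open, then ct(f)∈Ne, and we are done. If M is closed, put e=e_M. By Lemma 7(a), it suffices to show for each a∈⟦N⟧ that run(ē,a,0̄) lies in the interpretation of

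∃z (T(e,a,z) ∧ f(a) =_N U(z)).

If the normal form of a is open, this term is in Ne. Otherwise a≈n̄ for some n. Then M n̄ is a closed term in ⟦N⟧, so it converts to some m̄. By (1), there is a least z with T(e,n,z), and U(z)=m. The term therefore reduces to pair(z̄,pair(id(0̄),id(m̄))), which is as required. ∎

**Corollary 10.** mTT_cind+ξ+AC_s+CT ≤ H₁, and mTT_pos+ξ+AC_s+CT ≤ H₀.

*Proof.* Let p be a closed proof of ∀x∃y Id(N,θ(x,y),0), with θ primitive recursive. In the metatheory, fix n. The term |p| n̄ is closed. By Proposition 9 and (F4), it converts to pair(m̄,id(t)) for some m and t, with |θ|(n̄,m̄)≈0̄. Hence θ(n,m)=0. ∎

## 7. Two variations

### 7.1 Full choice

**Proposition 11.** mTT_cind+ξ+AC+CT ≤ CZF+REA.

*Proof.* Work in CZF+REA. Discard all set components, so that every candidate is flat. A small proposition will now be determined by its code.

By (K4), let 𝒰 be the least class of pairs (t,S), read "t names S", closed under the following rules. Every t∈Ne names Ne. If t∈WN converts to a code in the table and the stated conditions hold, then t names the result of the corresponding operation of §5.2.

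| Code | Conditions |
|---|---|
| N₀, N₁, ⊥ | none |
| List(a) | a names A |
| +, ∨, ∧, → applied to (a,b) | a names A, and b names B |
| Σ, Π, ∃, ∀ applied to (a,b) | a names A, and b x names B(x) for all x∈A |
| Id(a,u,v) | a names A, and u,v∈A |
| ◁, ⋉ applied to (a,i,c,v,u) | a names A, and u∈A. For x∈A, i x names I(x) and v x names V(x). For x,y∈A and j∈I(x), c x j y names C(x,j,y). |

The families in the table are set functions, so each rule has a set of premises. Each operation returns a set, by bounded separation or, for Cov, by (K4).

We claim that if t names S, then S is a candidate, and S=S′ whenever some t′≈t names S′. Use induction on 𝒰. By (F1), t and t′ fall under the same rule, with convertible arguments. The induction hypothesis identifies first their domains and then their families. It also shows that the families are invariant under ≈. So §5.2 applies, and the claim follows.

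Now define:

- ⟦prop_s⟧ = dom 𝒰, which is a candidate;
- ⟦e⟧ρ = Ne ∪ {u : u∈S for some S named by |e|ρ}, for raw terms e.

Interpret the other large types by §5.2. In particular, interpret A→prop_s and all large dependent products by Π. Parts (b) and (c) of Lemma 8 hold for this interpretation, because erasure commutes with substitution. In the definition of validity, replace val(B)∈Sm by |B|∈dom 𝒰.

Consider a formation rule whose conclusion is a raw term. Its premises say that the relevant terms name sets. These sets are unique, so Replacement collects them into families. The code is in WN by (†), and the corresponding rule of 𝒰 applies. Thus formation is sound, and a well-formed type is interpreted by the operation belonging to its outermost former.

The rules for prop_s now hold by definition. The remaining cases are those of Proposition 9 with the set components deleted. They use only the operations of §5.2, Lemma 7 and (†). They are intuitionistic, since each case distinction either follows a defining disjunction or inspects a normal form.

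All candidates are now flat, so the argument given for AC_s proves AC for all collections. The proof of Corollary 10 finishes the reduction. ∎

### 7.2 Excluded middle

**Proposition 12.** mTT_cind+LEM ≤ H₁, and mTT+LEM ≤ H₀.

*Proof.* Modify the model of §6 as follows.

- Replace Ne by ∅, and WN by the set of all terms.
- Erase to ⋆ all type formers, all introduction and elimination forms for propositions, and the constants for LEM.
- Put ⟦prop_s⟧={(t,X)∈Sm : X⊆[{⋆}]}. For a proposition φ, small or not, validity of its formation also requires ⟦φ⟧⊆[{⋆}].
- Call φ *true* if ⋆∈⟦φ⟧. Interpret each proposition former by [{⋆}] or ∅, according to its truth condition.

Connectives and quantifiers have Tarski's truth conditions, with quantifiers ranging over the values in the given candidate. Id(A,a,b) is true when val(a)≈val(b).

The proposition a◁V is true when a lies in the least K⊆A such that, for x∈A,

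V(x) ∨ ∃j∈I(x) ∀y∈A (C(x,j,y)→y∈K) implies x∈K.

The proposition a⋉V is true when a∈A∖K′, where K′ is defined in the same way with ¬V in place of V.

Both K and K′ are positive arithmetical fixed points, and they are closed under ≈. So Lemma 8 holds as before.

We check soundness. The structural rules and the rules for sets, Σ, prop_s and →prop_s are verified as in Proposition 9. There are now no neutral cases and no normalization conditions. The only other use of (†) was for congruence. Here ξ is absent, and type formers erase to ⋆, so (†) is not needed.

For a proposition φ, validity of p:φ says exactly that φ is true and val(p)≈⋆. So the logical rules and LEM hold by classical logic. Their computation rules hold because both sides convert to ⋆.

The rules for ◁ express closure and minimality of K. Minimality holds for arbitrary P, by BI. The rules ax₁ and ax₂ are the contrapositive of the closure of K′. Under the premises of ax₃, the class {x∈A : P(x) is false} is closed under the operator defining K′. By BI it contains K′, which validates ax₃.

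Finally, every element of ⟦N⟧ converts to a numeral. So arithmetical sentences have their standard meaning. ∎

## 8. Proof of the theorem

**(A)** By (K3), Proposition 4(c) and Proposition 11,

CZF+REA ≤ IARI ≤ mTT_ind+AC_p ≤ mTT_cind+ξ+AC+CT ≤ CZF+REA.

Every type theory in (A) lies between the two in this chain.

**(B)** Proposition 4(b) and (K2) give ID_{<ω^ω} ≤ mTT_ind. Corollary 10 and Proposition 12 reduce all the intensional theories in (B) to H₁. By Lemma 6 and (K2), H₁ ≤ R₁ ≤ ID_{<ω^ω}.

**(C)** Proposition 4(a) gives R₀ ≤ mTT. Corollary 10, Proposition 12 and Lemma 6 reduce the intensional theories in (C) to R₀. The ordinal is given by (K1).

For the extensional theories in (B) and (C), the lower bounds are in Proposition 4. For the upper bounds, use their quotient interpretations in the intensional levels [M, MMR1, MMR2]. These commute with the connectives, so they send LEM to LEM. They also preserve arithmetical sentences up to equivalence.

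**(D)** The first assertion follows from Proposition 4(a) and (K1). The second follows from Proposition 4(b), (K2) and part (B). ∎

## References

- [AR] P. Aczel, M. Rathjen, *Notes on constructive set theory*, Institut Mittag-Leffler Report 40, 2001.
- [BFPS] W. Buchholz, S. Feferman, W. Pohlers, W. Sieg, *Iterated Inductive Definitions and Subsystems of Analysis*, Lecture Notes in Math. 897, Springer, 1981.
- [CM] M. Contente, M. E. Maietti, On the compatibility of constructive predicative mathematics with Weyl's classical predicativity, arXiv:2407.04161.
- [F1] S. Feferman, Systems of predicative analysis, *J. Symbolic Logic* 29 (1964).
- [F2] S. Feferman, Formal theories for transfinite iterations of generalized inductive definitions and some subsystems of analysis, in *Intuitionism and Proof Theory*, North-Holland, 1970.
- [F3] S. Feferman, Iterated inductive fixed-point theories: application to Hancock's conjecture, in *Patras Logic Symposion*, North-Holland, 1982.
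- [GR] E. Griffor, M. Rathjen, The strength of some Martin-Löf type theories, *Arch. Math. Logic* 33 (1994).
- [IMMS] H. Ishihara, M. E. Maietti, S. Maschio, T. Streicher, Consistency of the intensional level of the Minimalist Foundation with Church's thesis and axiom of choice, *Arch. Math. Logic* 57 (2018).
- [KOR] J. W. Klop, V. van Oostrom, F. van Raamsdonk, Combinatory reduction systems: introduction and survey, *Theoret. Comput. Sci.* 121 (1993).
- [M] M. E. Maietti, A minimalist two-level foundation for constructive mathematics, *Ann. Pure Appl. Logic* 160 (2009).
- [MMR1] M. E. Maietti, S. Maschio, M. Rathjen, A realizability semantics for inductive formal topologies, Church's Thesis and Axiom of Choice, *Log. Methods Comput. Sci.* 17(2) (2021).
- [MMR2] M. E. Maietti, S. Maschio, M. Rathjen, Inductive and coinductive topological generation with Church's thesis and the Axiom of Choice, *Log. Methods Comput. Sci.* 18(4) (2022).
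- [MS] M. E. Maietti, P. Sabelli, Equiconsistency of the Minimalist Foundation with its classical version, *Ann. Pure Appl. Logic* 176 (2025), 103524.
- [P] P.-M. Pédrot, "Upon this quote I will build my Church thesis", LICS 2024.
- [R] M. Rathjen, Proof theory of constructive systems: inductive types and univalence, in *Feferman on Foundations*, Springer, 2017, 385–419.
- [S] S. G. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.
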